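# Mean flow and the stable range of three-dimensional dielectric electroconvection

Claude

*Autonomous unpublished manuscript*

## Abstract

The linear stability of dielectric electroconvection rolls of wavelength $\lambda$ in a layer of thickness $d\gg\lambda$ is derived from the three-dimensional amplitude equations. Normal, oblique, and abnormal rolls are treated, with modulations in all directions and without a Galerkin truncation. Under a condition on the pattern-induced stresses, which MBBA and Phase 5 satisfy, the stable band collapses. Throughout the crossover from 2D to 3D dynamics, the relative detuning of a stable pattern and the angle between its wave vector and the director are at most $O(\lambda^2/d^2)$, whereas the Eckhaus criterion allows $O(\lambda/d)$. Close to threshold the remaining band is found in closed form, and the rolls inside it are shown to be stable against all three-dimensional perturbations. Typical rolls outside it have a fast instability with a growth rate of at least order $(\lambda/d)^{3/2}$.

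## I. Introduction

A dissipative system above a pattern-forming instability usually admits a whole band of periodic states. Which of them are stable is decided, close to threshold, by the Eckhaus criterion [1]. This can change when the pattern drives a weakly damped flow. A three-dimensional (3D) pattern, whose wavelength $\lambda$ is much smaller than the sample thickness $d$, is an extreme case, because the walls that damp the flow are far away.

Dielectric electroconvection (EC) in nematics is such a pattern. Rossberg [2] derived its 3D amplitude equations, including flow, director twist, and electric potential. He estimated that mean flow becomes relevant at a reduced distance $\sim(\lambda/d)^4$ from threshold and that a 2D description fails at $\sim(\lambda/d)^2$. He also found instabilities of ideal rolls at $\sim(\lambda/d)^2$. That stability analysis is confined to the band center and to perturbations that do not vary along the roll wave vector. It does not give the width of the stable band, nor does it establish that any roll is stable.

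Later work dealt with the linear problem in twisted cells [3] and with 2D equations for pattern and twist [4]. Detailed stability diagrams including mean flow exist for the conduction regime, where $\lambda\sim d$ [5–7]. There, abnormal rolls can regain stability above the zigzag instability. The closest precedent for the effect described below is convection between stress-free plates, where mean flow removes most of the Eckhaus band [8]. Instabilities of 3D layered states caused by internal stresses are also known from active smectics [9].

Three results are obtained here from the equations of Ref. [2]:

1. Stable rolls are confined to a band of relative width $O(\lambda^2/d^2)$. This includes oblique and abnormal rolls.
2. Near threshold, an explicit criterion decides stability against all 3D perturbations. It shows that the order $\lambda^2/d^2$ is sharp.
3. Off the band center there is a fast instability. It involves many vertical modes already at a distance $\gg(\lambda/d)^{8/3}$ from threshold.

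Section II sets up the problem, and Section III calculates the flow excited by slow modulations. The stability results are derived in Section IV and evaluated for MBBA in Section V. The Appendix contains an estimate for the soft modes at arbitrary wavenumber.

## II. Amplitude equations and ideal patterns

### A. Equations and scaling

The director is anchored along $x$, and an ac field of frequency $\omega$ is applied along $z$. The variables are the pattern amplitude $A$, the twist angle $\varphi$, the velocity $\vec v$, and the complex amplitude $\Phi=\Phi_r+i\Phi_i$ of the induced ac potential. Flexoelectricity, inertia, and magnetic fields are omitted.

First choose units in which the critical wavenumber $q_c$, the relaxation time $\tau$ of the pattern, and the critical field equal one. Put
$$\delta=\frac1{q_cd}=\frac{\lambda}{2\pi d}.$$
Then measure lengths in $d$, times in $\delta^{-2}$, the fields $A,\varphi,\vec v,\Phi$ in units of $\delta$, and the pressure and the control parameter $\varepsilon$ in units of $\delta^2$. With
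$$\tilde\partial=(\partial_x,\partial_y-i\varphi,\partial_z),\quad n=|A|^2,\quad j_\alpha=\mathrm{Im}(A^*\tilde\partial_\alpha A),\quad\nabla_\perp^2=\partial_y^2+\partial_z^2,$$
the equations of Ref. [2] become $\nabla\cdot\vec v=0$ and

$$(\partial_t+\vec v\cdot\nabla+iv_x/\delta)A=\Big[\varepsilon+\sum_\alpha\xi_\alpha^2\tilde\partial_\alpha^2-gn-4\partial_z\Phi_r+\kappa_x\partial_xv_x+\kappa_z\partial_zv_z\Big]A,\tag{1a}$$

$$\gamma_1\partial_t\varphi=(k_{33}\partial_x^2+k_{11}\partial_y^2+k_{22}\partial_z^2)\varphi-(\alpha_3\partial_yv_x+\alpha_2\partial_xv_y)/\delta+\Gamma j_y/2,\tag{1b}$$

$$(Y_\parallel\partial_x^2+Y_\perp\nabla_\perp^2)\Phi-Y_a\partial_x^2\Phi_r=(Y_a/\epsilon_a)\partial_xB+I\partial_zn+\delta(I_z\partial_zj_x+I_x\partial_xj_z),\tag{1c}$$

$$\partial_x\Pi=(\eta_0\partial_x^2+\eta_2\nabla_\perp^2)v_x+S_x\partial_xn+\delta(\alpha_3\partial_y\partial_t\varphi+S_{xx}\partial_xj_x+S_{yy}\partial_yj_y+S_{zz}\partial_zj_z),\tag{1d}$$

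$$\partial_y\Pi=(\eta_1\partial_x^2+\eta_3\nabla_\perp^2)v_y+\delta(\alpha_2\partial_x\partial_t\varphi+S_{xy}\partial_xj_y),\tag{1e}$$

$$\partial_z\Pi=(\eta_1\partial_x^2+\eta_3\nabla_\perp^2)v_z+\partial_xB-\epsilon_\perp\nabla^2\Phi_r+S_z\partial_zn+\delta(S_{xz}\partial_xj_z+S_{zx}\partial_zj_x).\tag{1f}$$

Here
$$B=\alpha_3\partial_zv_x+\alpha_2\partial_xv_z+\delta(k_{22}-k_{11})\partial_y\partial_z\varphi,$$
and $Y_\mu=\sigma_\mu+i\omega\epsilon_\mu$ combines conductivities and permittivities, the index $a$ denoting the anisotropy. Gradient terms have been absorbed into the pressure $\Pi$, which gives $\eta_3=\alpha_4/2$ and $\eta_0=\alpha_1+\alpha_3+\alpha_5+\eta_3$. The fields $A,\varphi,\vec v,\Phi$ vanish at $z=\pm1/2$.

The coefficients are those of Ref. [2] and do not depend on $\delta$. The currents $I,I_x,I_z$ are complex, and Eq. (1c) is understood as a pair of real equations. Three combinations of stresses will be needed:
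$$S_E=\epsilon_\perp\mathrm{Re}(I/Y_\perp),\qquad T=S_E-S_z,\qquad S=S_x+T.\tag{2}$$
Also write $S_E'=\epsilon_\perp\mathrm{Re}(I_z/Y_\perp)$.

It is assumed that $g$, $S_E$, $\xi_\alpha^2$, $k_{ii}$, $\eta_i$, and $\gamma_1=\alpha_3-\alpha_2$ are positive, and that $\Gamma$, $\alpha_2$, and $\epsilon_a$ are negative, as in MBBA. Brackets $\langle\cdot\rangle$ denote the $z$ average, and $\|\cdot\|$ and $\|\cdot\|_1$ the norms of $L^2$ and $H^1$ in $z$.

### B. Ideal patterns

An ideal pattern is a steady solution
$$A=a(z)e^{i(Qx+Py)},\qquad\varphi=\varphi(z),\qquad\Phi=\Phi(z),\qquad\vec v=0,$$
with $a>0$ inside the layer. Let $u(z)=P-\varphi(z)$. Normal rolls have $u\equiv0$, oblique rolls have $P\neq0$, and abnormal rolls have $P=0$ but $u\not\equiv0$. After integration of Eq. (1c), the remaining equations are
$$Ha=0,\qquad k_{22}u''=\tfrac12\Gamma nu,\qquad u(\pm\tfrac12)=P,\tag{3}$$
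where
$$H=-\xi_z^2\partial_z^2-\varepsilon+\xi_x^2Q^2+\xi_y^2u^2+gn+h(n-\langle n\rangle),\qquad h=4(S_E+\delta QS_E')/\epsilon_\perp.$$
Since $a>0$, it is the ground state of $H$, and $H\ge0$. The threshold of the layer is $\varepsilon':=\varepsilon-\pi^2\xi_z^2=0$.

Define the amplitude and the *mismatch* of the pattern by
$$a_0=\max a,\qquad J=|Q|+\max|u|,$$
and put $\hat a=a/a_0$. In unscaled terms, $\delta J$ is the relative detuning of the wavenumber plus the largest angle between roll wave vector and director. We consider patterns with
$$a_0\le L,\qquad\max|u|\le L,\qquad\delta(1+J)\le c,\tag{4}$$
where $L$ is arbitrary and $c$ is small enough, so that in particular $h>0$. Positive constants $C,c$ may depend on $L$ and on the coefficients, but not on $\delta$ or on the pattern.

The last condition in (4) says that the layer is thick and the wave vector is near the critical one. The first two hold automatically when $\varepsilon$ is bounded. Indeed, Eq. (3) at the maximum of $a$ gives $ga_0^2\le\varepsilon$. If $\max|u|$ diverged, $u/\max|u|$ would converge along a subsequence to a nonzero solution of a linear second-order equation. Such a solution has isolated zeros, so the lowest eigenvalue of $H$ would diverge, although it is zero.

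Conversely, under (4) the vanishing of this eigenvalue bounds $\varepsilon-\xi_x^2Q^2$. The potential in $H$ is then bounded, and $\hat a$ and $u/J$ are bounded in $C^2$.

### C. The linear problem

Replace $a$ by $a+\rho+i\vartheta$, and mark perturbations of $\varphi,\Phi,n,j$ by an index 1. Take all real perturbation fields proportional to $\exp[\sigma t+ik(e_xx+e_yy)]$, with $\vec e$ a unit vector. Abbreviate
$$\xi_e^2=\xi_x^2e_x^2+\xi_y^2e_y^2,\qquad\ell(z)=\xi_x^2Qe_x+\xi_y^2u(z)e_y,\qquad\ell_0=\xi_x^2Qe_x+\xi_y^2Pe_y.$$
Equations (1a,b) give

$$(\sigma+H+\xi_e^2k^2)\rho=-2ik\ell\vartheta+2\xi_y^2ua\varphi_1-2gn\rho-a'v_z+a(ik\kappa_xe_xv_x+\kappa_zv_z'-4\Phi_{r1}'),\tag{5a}$$

$$(\sigma+H+\xi_e^2k^2)\vartheta=2ik\ell\rho-ik\xi_y^2e_ya\varphi_1-a[(\delta^{-1}+Q)v_x+Pv_y],\tag{5b}$$

$$(\gamma_1\sigma+H_\varphi)\varphi_1=-ik(\alpha_3e_yv_x+\alpha_2e_xv_y)/\delta+\Gamma j_{y1}/2,\tag{5c}$$

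with $H_\varphi=k^2(k_{33}e_x^2+k_{11}e_y^2)-k_{22}\partial_z^2$. The sources in Eqs. (1c–f) are
$$n_1=2a\rho,\quad j_{x1}=Qn_1+ike_xa\vartheta,\quad j_{y1}=un_1+ike_ya\vartheta-n\varphi_1,\quad j_{z1}=a\vartheta'-a'\vartheta.\tag{6}$$

A pattern is called *unstable* if there is a mode with $\mathrm{Re}\,\sigma>0$. It is called *stable* if the translation is the only mode with $\mathrm{Re}\,\sigma\ge0$. At $k=0$, no horizontal pressure gradient is imposed.

## III. Flow excited by slow modulations

Let $G=(-\partial_z^2)^{-1}$ with Dirichlet conditions, and let $w=G1=(1-4z^2)/8$. Split $G=G_0+G_1$, where
$$G_1f=w\,\langle wf\rangle/\langle w\rangle.$$
Both parts are symmetric and nonnegative, and $G_01=0$.

For small $k$, and with only the source $n_1$ retained, Eqs. (1c,f) give $\epsilon_\perp\Phi_{r1}'=S_E(n_1-\langle n_1\rangle)$ and $\Pi_1=p_0-Tn_1$. Hence
$$\eta_2v_x=ike_xG(Sn_1-p_0),\qquad\eta_3v_y=ike_yG(Tn_1-p_0).$$
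Since $v_z$ vanishes at both walls, $\langle\vec e\cdot\vec v\rangle=0$. This fixes the constant $p_0=(S-\beta S_x)\langle wn_1\rangle/\langle w\rangle$, where
$$\beta=\frac{e_y^2/\eta_3}{e_x^2/\eta_2+e_y^2/\eta_3}\in[0,1].$$
Thus $v_\alpha=ike_\alpha M_\alpha n_1$ for $\alpha=x,y$, with
$$M_x=\frac{SG_0+\beta S_xG_1}{\eta_2},\qquad M_y=\frac{TG_0-(1-\beta)S_xG_1}{\eta_3}.\tag{7}$$

The same integrations solve the leading-order system for arbitrary right-hand sides in $H^{-1}$, uniformly in $\vec e$. For small $k$ the neglected terms can therefore be restored by a Neumann series, which is analytic in $k$ at fixed $\vec e$. Counting horizontal derivatives in Eqs. (1c–f), and using $v_z'=-ik\,\vec e\cdot\vec v$, one obtains

$$\|v_\alpha-ike_\alpha M_\alpha n_1\|_1\le C(k^3\|n_1\|+\delta E),\tag{8a}$$

$$\|\epsilon_\perp\Phi_{r1}'-S_E(n_1-\langle n_1\rangle)\|\le C\big[k^2\|n_1\|+\delta(\|j_{x1}\|+k^2\|\varphi_1\|+kE)\big],\tag{8b}$$

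where $E=\|j_{z1}\|+k\|j_1\|+k\|\sigma\varphi_1\|+k^3\|\varphi_1\|$.

Close to threshold $n$ is proportional to $n_0=\cos^2\pi z$, and a single matrix element of $M_x$ matters. From $Gn_0=w/2+n_0/(4\pi^2)$, $\langle w\rangle=1/12$, and $\langle wn_0\rangle=(\pi^2+3)/(24\pi^2)$ it follows that
$$m(\vec e):=2\langle n_0M_xn_0\rangle=\frac{c_0S+c_1\beta S_x}{\eta_2},\qquad c_0=\frac{\pi^2-6}{16\pi^4},\quad c_1=\frac{(\pi^2+3)^2}{24\pi^4}.\tag{9}$$
This agrees with the mean-flow terms of the 2D equations in Ref. [2]. The function $m(\vec e)$ takes both signs exactly when
$$0<-\frac S{S_x}<\frac{c_1}{c_0}\approx28.5.\tag{10}$$
The coefficients tabulated in Ref. [2] for $\omega\tau_0=8$, where $\tau_0=\epsilon_\perp/\sigma_\perp$, satisfy this condition:

| | $S_x/q_c^2$ | $S_z/q_c^2$ | $S_E/q_c^2$ | $-S/S_x$ |
|---|---|---|---|---|
| MBBA | $-1.96$ pN | $7.49$ pN | $17.1$ pN | 3.9 |
| Phase 5 | $-3.56$ pN | $18.2$ pN | $25.2$ pN | 0.97 |

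## IV. Stability of the rolls

### A. Homogeneous twist

For normal rolls and $k=0$, Eq. (5c) decouples:
$$\gamma_1\sigma\varphi_1=k_{22}\varphi_1''-\tfrac12\Gamma n\varphi_1.$$
The profile $a$ solves an autonomous equation, so it is even and decreases on $[0,\frac12]$. Then $a''/a$ decreases there as well.

The Wronskian $a'\cos\pi z+\pi a\sin\pi z$ vanishes at both ends of this interval. Its derivative $(a''/a+\pi^2)a\cos\pi z$ changes sign once, from positive to negative. The Wronskian is therefore nonnegative, which implies $a\ge a_0\cos\pi z$. The trial function $\cos\pi z$ now proves instability for
$$a_0^2>\frac{8\pi^2k_{22}}{3|\Gamma|}.\tag{11}$$
With $a_0^2\approx\varepsilon'/g'$ and $g'=3g/4+S_E/\epsilon_\perp$, this corresponds to Lindner's estimate of the abnormal-roll threshold, quoted in Ref. [2]. The preprint prints $k_{33}$ at this place, but the constant that enters is $k_{22}$.

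### B. Long-wavelength modulations

The limit $k\to0$ can be treated by the phase-diffusion method of Cross and Newell [10]. Suppose that the pattern is a nondegenerate solution of Eq. (3), so that it belongs to a smooth family in $(Q,P)$. Let a dot denote $e_x\partial_Q+e_y\partial_P$ at fixed $\varepsilon$.

A phase modulation of unit size changes $n$ by $ik\dot n$ to first order, and likewise $j_x$ and $j_y$. At second order put $\sigma=-Dk^2$, $v_\alpha=k^2U_\alpha$ for $\alpha=x,y$, and $j_{z1}=k^2\iota$. The phase part of Eq. (1a) is
$$n(\partial_t\theta+\vec v\cdot\nabla\theta+v_x/\delta)=\sum_\alpha\xi_\alpha^2\partial_\alpha j_\alpha,\qquad\theta=\arg A.$$
Together with Eqs. (1c–f) it gives

$$n[(\delta^{-1}+Q)U_x+PU_y-D]=\xi_z^2\iota'-W,\tag{12a}$$

$$\eta_2U_x''=e_x(S\dot n-p_0)+\delta[(S_{xx}+T')e_x\dot j_x+S_{yy}e_y\dot j_y-S_{zz}\iota'],\tag{12b}$$

$$\eta_3U_y''=e_y(T\dot n-p_0)+\delta[T'e_y\dot j_x+S_{xy}e_x\dot j_y].\tag{12c}$$

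Here $W=\xi_x^2e_x\dot j_x+\xi_y^2e_y\dot j_y$ and $T'=S_E'-S_{zx}$. The functions $\vec U$ and $\iota$ vanish at the walls, and $\langle\vec e\cdot\vec U\rangle=0$.

At $k=0$, taken at fixed $\vec e$, the linear problem splits into a block for $(\rho,\varphi_1)$ and one for $(\vartheta,\vec v)$. The first is invertible at $\sigma=0$ by nondegeneracy. In the second, the translation eigenvalue is algebraically simple if the homogeneous version of (12) has only the trivial solution. Analytic perturbation theory then gives a true eigenvalue $\sigma=-Dk^2+O(k^3)$, so $D<0$ implies instability.

Now let $a_0$ be small. Expanding Eq. (3) about the mode $\cos\pi z$ gives
$$n=a_0^2n_0+O(a_0^4),\qquad u=P\Big[1-\frac{\Gamma}{2k_{22}}Gn+O(a_0^4)\Big],$$
$$\varepsilon'-\xi_x^2Q^2-\xi_y^2P^2=g_Pa_0^2+O(a_0^4),\qquad g_P=\frac{3g+h}4-\frac{2\Gamma}{k_{22}}\xi_y^2P^2\langle n_0Gn_0\rangle.$$
The remainders are smooth functions of $a_0^2$, $P^2$, and $\delta Q$. Since $g_P\ge3g/4$, the pattern is nondegenerate. Differentiation yields
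$$\dot n=-2\ell_0n_0/g_P+O(a_0^2(J+\delta)),\qquad\dot u=e_y+O(a_0^2+J^2).$$
It follows that $\dot j_x,\dot j_y=O(a_0^2+J^2)$ and
$$W=\xi_e^2n-2\ell_0^2n_0/g_P+O(a_0^2(a_0^2+\delta^2+J^2)).$$

Equation (12a) and its $z$ average show that $\delta\iota'=O(\delta(a_0^2+J^2)+a_0^2\|\vec U\|)$. For small $a_0$ the system (12) is therefore uniquely solvable by iteration, with
$$U_x=2e_x\ell_0M_xn_0/g_P+O(a_0^2(J+\delta)+\delta J^2),\qquad U_y=O(J+\delta a_0^2).$$
The average of Eq. (12a) finally gives
$$D=\xi_e^2-\frac{2\ell_0^2}{g_Pa_0^2}+\frac{2e_x\ell_0\,m(\vec e)}{g_P\,\delta}+O\Big(a_0^2+\delta^2+J^2+\frac{a_0^2J}\delta\Big).\tag{13}$$
The first two terms are the Eckhaus criterion. The third vanishes at the band center and for modulations along $y$. Otherwise it is enhanced by the factor $1/\delta$.

### C. A fast instability

At finite amplitude the profiles $a$ and $u$ are not known explicitly, but a different limit makes this unnecessary. A deformation of mismatched rolls changes their amplitude. This drives a flow, which in turn deforms the rolls and rotates the director. The rate of this loop is $\Omega k$, where
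$$\Omega=a_0\sqrt{J/\delta}.$$

Consider any sequence of patterns obeying (4) with $\Omega/(1+J)\to\infty$. Along a subsequence, $\hat Q=Q/J$ converges, and $\hat a$ and $\hat u=u/J$ converge in $C^1$. The limit of $\hat a$ is positive inside the layer, because an interior zero would be a double zero of a nontrivial solution of a linear second-order equation.

**Reduction to one operator.** Put
$$\sigma=\Omega ks,\qquad\vartheta=\frac\Omega J\hat\vartheta,\qquad\varphi_1=\frac{\Omega k}{Ja_0}\hat\varphi,\qquad\zeta=k+\frac{1+J}{\Omega k}.$$
Let $s$ lie in a compact subset of $\mathrm{Re}\,s>0$, and regard $X=(\rho,\hat\vartheta,\hat\varphi)$ as an element of $(H_0^1)^3$. By Eq. (6),
$$\frac{\delta E}{a_0k}\le C\Big(\delta J+\frac{a_0^2}{\Omega k}+k^2+\frac{k^3}\Omega\Big)\|X\|_1.$$
This is $O(\zeta)\|X\|_1$, since $\delta J=a_0^2J^2/\Omega^2$. Equation (8a) thus gives the flow up to an error $O(\zeta a_0k)\|X\|_1$.

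Compared with the left-hand sides, the remaining terms in Eqs. (5) have the following sizes:

- In (5a), all terms after the first two are $O(1/(\Omega k))$ in $L^2$.
- In (5b), all terms except $av_x/\delta$ are $O(J^2/\Omega^2+k/\Omega+\delta J)$ in $H_0^1$.
- In (5c), the term with $j_{y1}$ is $O(\delta J/k^2+1/(\Omega k))$ in $H_0^1$.

Define $R=\sigma(\sigma+H+\xi_e^2k^2)^{-1}$ and $R_\varphi=\gamma_1\sigma(\gamma_1\sigma+H_\varphi)^{-1}$. Because $H,H_\varphi\ge0$ and $\mathrm{Re}\,\sigma>0$, the spectral theorem gives three bounds. Both operators are uniformly bounded on $H_0^1$ and on $H^2\cap H_0^1$. They are $O(|\sigma|^{1/2})$ from $L^2$ to $H_0^1$. They differ from the identity by $O(|\sigma|^{-1/2})$ as maps from $H^2\cap H_0^1$ to $H_0^1$.

Up to operators of norm $O(\zeta^{1/2})$ acting on $X$, Eqs. (5) therefore read
$$s\rho=R\big[-2i(\ell/J)\hat\vartheta+2\xi_y^2\hat u\hat a\hat\varphi\big],$$
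$$s\hat\vartheta=-2ie_xR\,\hat aM_x\hat a\rho,\qquad s\hat\varphi=\frac{2e_xe_y}{\gamma_1}R_\varphi(\alpha_3M_x+\alpha_2M_y)\hat a\rho.$$
For small $\zeta$, a Neumann series eliminates $\hat\vartheta$ and $\hat\varphi$. Since $M_x$ and $M_y$ map into $H^2\cap H_0^1$, the factors $R$ and $R_\varphi$ can then be replaced by the identity. Using $\gamma_1=\alpha_3-\alpha_2$, one arrives at
$$[s^2-\mathcal T+O(\zeta^{1/2})]\rho=0,\qquad\mathcal T=-4\hat a\Big[\xi_x^2e_x^2\hat QM_x-\frac{\alpha_2}{\gamma_1}\xi_y^2e_xe_y\hat u(M_x+M_y)\Big]\hat a.\tag{14}$$
The remainder is analytic in $s$, and $\mathcal T$ is compact.

**An eigenvalue with positive real part.** Assume $SS_x<0$, and insert the limits of $\hat a,\hat u,\hat Q$ in $\mathcal T$. There are two cases.

If $\hat u\equiv0$, then $|\hat Q|=1$. Take $e_xe_y\ne0$. The quadratic form of $M_x$ has the sign of $S_x$ on constants, and the sign of $S$ on functions orthogonal to $w$. Multiplication by $\hat a$ has dense range in $L^2$, so the symmetric operator $\hat aM_x\hat a$ is indefinite too. Hence $\mathcal T$ has a positive eigenvalue for either sign of $\hat Q$.

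If $\hat u\not\equiv0$, let $e_x\to0$. Then $\mathcal T/e_x$ tends to a nonzero multiple of
$$\hat u\hat a(b_0G_0+b_1G_1)\hat a,\qquad b_0=S/\eta_2+T/\eta_3,\quad b_1=S_x/\eta_2.$$
Since $T=S-S_x$ has the sign of $S$, we have $b_0b_1<0$. The nonzero eigenvalues of this operator are those of
$$K\big[b_0+(b_1-b_0)|f\rangle\langle f|\big],\qquad K=G^{1/2}\hat u\hat a^2G^{1/2},\quad f=\frac{G^{1/2}1}{\|G^{1/2}1\|}.$$
The operator $K$ is symmetric, compact, and of infinite rank. Call its nonzero eigenvalues $\nu_i$. If an eigenvector belonging to some $\nu_i$ is orthogonal to $f$, then $b_0\nu_i$ is an eigenvalue of the product. Otherwise all components $f_i$ are nonzero, and every nonzero root $\Lambda$ of
$$1=(b_1-b_0)\sum_i\frac{\nu_i|f_i|^2}{\Lambda-b_0\nu_i}$$
is an eigenvalue. Between two neighboring poles of equal sign the sum takes all real values, so such a root exists. A small $e_x$ of suitable sign now gives $\mathcal T$ an eigenvalue with positive real part.

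**Persistence.** In both cases $s^2-\mathcal T$ is singular at some $s_0$ with $\mathrm{Re}\,s_0>0$. We use the operator Rouché theorem [11]: if an analytic Fredholm family $F(s)$ is invertible on a circle, an analytic perturbation $F_1(s)$ with $\|F^{-1}F_1\|<1$ on the circle preserves the total multiplicity of the singular points inside.

Take a small circle about $s_0$, and then fix $k$ small enough. Along the sequence $\zeta\to k$, so all its late members have a mode with $\mathrm{Re}\,\sigma\ge\Omega k\,\mathrm{Re}\,s_0/2$. As the sequence was arbitrary, the following holds.

**Result 1.** *Let $SS_x<0$. For each $L$ there are $C,c>0$ such that every ideal pattern obeying (4) and $\Omega\ge C(1+J)$ has a mode with $\mathrm{Re}\,\sigma\ge c\,\Omega$.*

More can be said for normal rolls with $SQ<0$. At $\vec e=\hat x$, the operator $\mathcal T$ is a positive multiple of $\hat aG_0\hat a$. This has infinitely many positive eigenvalues of each parity in $z$, and the linear problem decouples by parity. For any $N$, a sufficiently large $C$ therefore gives at least $N$ unstable modes with even $\rho$ and $N$ with odd $\rho$, all at one horizontal wave vector.

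### D. Collapse of the stable band

Assume (10), and take any sequence of patterns obeying (4) with $\delta(1+J)\to0$ and $J/\delta\to\infty$. After passing to a subsequence, either $a_0$ is bounded away from zero or $a_0\to0$.

In the first case $\Omega^2=a_0^2J/\delta$ and $\Omega^2/J^2=a_0^2/(\delta J)$ both diverge. Result 1 gives instability.

In the second case we may assume $(Q,P)/J\to(\hat Q,\hat P)\ne(0,0)$. Dropping the nonpositive second term of Eq. (13) gives
$$D\le\frac{2J}{g_P\delta}\Big[e_x(\xi_x^2\hat Qe_x+\xi_y^2\hat Pe_y)\,m(\vec e)+o(1)\Big].$$
If $\hat P\ne0$, the bracket is negative for a small $e_x$ of suitable sign, because $m(\hat y)\ne0$. If $\hat P=0$, it is negative for some direction, because $m$ takes both signs. So no such sequence can consist of patterns without an instability.

**Result 2.** *Let (10) hold. For each $L$ there are $C,c>0$ such that every ideal pattern obeying (4) is unstable unless*
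$$J<C\delta.\tag{15}$$

In unscaled terms, the relative detuning and the angle between wave vector and director must both be $O(\lambda^2/d^2)$. By Section II B, this holds uniformly from threshold up to any fixed multiple of $(\lambda/d)^2$. In particular, abnormal rolls in this range are unstable once their twist angle exceeds $C\delta^2$.

For normal rolls, Eq. (11) supplies the bound on $a_0$. All stable normal rolls with wavenumber near $q_c$ thus lie in a region whose unscaled width and height are both $O(\lambda^2/d^2)$.

### E. The stable range close to threshold

It remains to show that there are stable rolls, and to locate the edge of the band. Consider $a_0,\delta\to0$ with
$$J\le L\min(\delta,\;a_0^2/\delta).\tag{16}$$
This includes the band center at every small amplitude. For $a_0\gtrsim\delta$ it includes the entire range (15). Equation (13) becomes $D=D_0+o(1)$, where
$$D_0(\vec e)=\xi_e^2-\frac{2\ell_0^2}{g'a_0^2}+\frac{2e_x\ell_0\,m(\vec e)}{g'\delta}.\tag{17}$$

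Suppose that $\min_{\vec e}D_0\ge\Delta>0$ along such a sequence, and that each pattern has a mode with $\mathrm{Re}\,\sigma\ge0$ and $k\ne0$. We derive a contradiction.

In this subsection, $\rho,n_1,\vec v,\Phi_1$ are divided by $\delta$ without a change of notation. An index $\perp$ denotes the part orthogonal to $a$. On that subspace the form of $H$ dominates $c\|\cdot\|_1^2$.

Assume the damping condition (A1) of the Appendix. Insert the sources (6) in the estimate (A2), and absorb the term $n\varphi_1$. This gives
$$\|\nabla\vec v\|+\|\nabla\Phi_1\|+\|\sigma\varphi_1\|+\|\nabla^2\varphi_1\|\le Ca_0Z,\qquad Z=\|\rho\|+k\|\vartheta\|+\|\vartheta_\perp\|_1.$$

**Wavenumbers bounded away from zero.** Multiply Eqs. (5b) and (5a) by $\vartheta^*$ and $\rho^*$, average, and take real parts. Using $\delta J\le La_0^2$ and $J/\delta\le L$, one finds
$$k\|\vartheta\|+\|\vartheta_\perp\|_1\le Ca_0^2Z,\qquad k^2\|\rho\|\le C(k\|\vartheta\|+a_0^2Z).$$
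Hence $Z\le Ca_0^2Z$, and the mode vanishes.

**Wavenumbers tending to zero.** Put $\mu=k^2+a_0^2$. Equation (5c) gives
$$\|\varphi_1\|+\|\sigma\varphi_1\|\le C(k\|\vec v\|+a_0^3\|\rho\|+a_0k\|\vartheta\|).$$
With this bound and Eqs. (8), Eqs. (5a,b) become

$$(\sigma+H+\xi_e^2k^2+\mathcal N)\rho=-2ik(\ell/\delta)\vartheta+O\big(a_0^2[\mu\|\rho\|+k\|\vartheta\|_1]\big),\tag{18a}$$

$$(\sigma+H+\xi_e^2k^2)\vartheta=2ik(\delta\ell-e_xaM_xa)\rho+O\big(a_0^2[\mu k\|\rho\|+k^2\|\vartheta\|+\|\vartheta_\perp\|_1]\big).\tag{18b}$$

The remainders are measured in $L^2$, and
$$\mathcal N\rho=2gn\rho+(8S_E/\epsilon_\perp)\,a(a\rho-\langle a\rho\rangle).$$

Since $\mathcal N\ge2gn$, we have $H+\mathcal N\ge ca_0^2$. Testing (18a) with $\rho$ therefore gives $\mu\|\rho\|\le Ck\|\vartheta\|_1$. Testing (18b) with $\vartheta_\perp$ then gives $\|\vartheta_\perp\|_1\le Ck^2\|\vartheta\|$. The mode can thus be normalized so that $\vartheta=\hat a+O(k^2)$.

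Write $\rho=r\hat a+\rho_\perp$. Then $a_0^2r=O(k)$, and testing (18a) with $\rho_\perp$ gives $\|\rho_\perp\|=O(k)$. The projections of Eqs. (18) onto $\hat a$ are now
$$(\sigma+\xi_e^2k^2+2g'a_0^2)\,r=-2ik\ell_0/\delta+o(k),$$
$$\sigma+\xi_e^2k^2=2ik(\delta\ell_0-e_xa_0^2m)\,r+o(k^2).$$
Eliminating $r$ yields
$$\frac\sigma{k^2}+\xi_e^2=\frac{2g'a_0^2}{\sigma+\xi_e^2k^2+2g'a_0^2}\,(\xi_e^2-D_0)+o(1).$$
The fraction on the right has real part between 0 and 1. Consequently $\xi_e^2\le\max(\xi_e^2-D_0,0)+o(1)$, which contradicts $D_0\ge\Delta$.

At $k=0$ the same estimates give $\rho=\vartheta_\perp=0$, which leaves only the translation.

**Result 3.** *Let (A1) hold, and fix $L,\Delta>0$. For all sufficiently small $a_0$ and $\delta$, an ideal pattern obeying (16) is stable if $\min_{\vec e}D_0\ge\Delta$, and unstable if $\min_{\vec e}D_0\le-\Delta$.*

This also shows that, given (A1), condition (10) is necessary for the collapse. If $m$ does not change sign, take normal rolls with $Qm\ge0$ and $\delta\ll a_0\ll1$. They are stable for arbitrarily large fixed $|Q|/\delta$.

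## V. Consequences for thick cells

### A. Edges of the band

For $\delta\ll a_0\ll1$ the Eckhaus term drops out of Eq. (17). The stable set in the $(Q,P)$ plane is then an intersection of half-planes that does not depend on $\varepsilon'$. Thus the band stops widening as the voltage increases.

For normal rolls its edges are elementary. Let $m_x=m(\hat x)>0>m_y=m(\hat y)$, as for both materials above. Put
$$t=\frac{\xi_y^2e_y^2}{\xi_x^2e_x^2},\qquad\varrho=\frac{\eta_2\xi_x^2}{\eta_3\xi_y^2},\qquad p=\frac{2Q}{g'\delta}.$$
The condition $D_0>0$ reads
$$1+t+p\Big[m_x-(m_x-m_y)\frac{\varrho t}{1+\varrho t}\Big]>0\qquad\text{for all }t\ge0.$$
For $p<0$ the minimum is at $t=0$. For $p\varrho(m_x-m_y)>1$ it is at $(1+\varrho t)^2=p\varrho(m_x-m_y)$ and equals
$$1+pm_x-\big[\sqrt{p(m_x-m_y)}-\varrho^{-1/2}\big]^2.$$
For the values of $p$ in between, the condition always holds. The stable band is therefore
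$$-\frac{g'\delta}{2m_x}<Q<\frac{g'\delta}{2\varrho m_y^2}\Big[\sqrt{m_x-m_y}+\sqrt{m_x-\varrho m_y}\Big]^2.\tag{19}$$
The lower edge is a compressional instability driven by the flow. The upper edge is of skewed-varicose type.

For MBBA at $\omega\tau_0=8$, the coefficients of Ref. [2] and the viscosities of Ref. [12] give $g'=7.13$, $m_x=0.0119$, $m_y=-0.0753$, and $\varrho=0.436$. The unscaled wavenumber $q$ is restricted to
$$-7.6\,(\lambda/d)^2<\frac{q-q_c}{q_c}<9.4\,(\lambda/d)^2.\tag{20}$$
The Eckhaus band reaches this width at an unscaled distance of about $200\,(\lambda/d)^4$ from threshold. For $d\gtrsim15\lambda$ this lies below the zigzag threshold $0.8\,(\lambda/d)^2$ of Ref. [2]. Since $m$ grows roughly in proportion to $\omega\tau_0$, thinner cells suffice at higher frequency.

### B. Range of two-dimensional descriptions

Take normal rolls with $SQ<0$ at a fixed fraction of the Eckhaus band. Then $J\sim a_0\sim\varepsilon'^{1/2}$ and $\Omega^2\sim\varepsilon'^{3/2}/\delta$. Result 1 applies as soon as the unscaled distance from threshold satisfies
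$$\delta^2\varepsilon'\gg(\lambda/d)^{8/3}.$$
These rolls have many growing vertical modes, including modes odd in $z$. No equation for the amplitude of $\cos\pi z$ alone can describe their decay.

The exponent $8/3$ appears in Ref. [2] as an estimate for the excitation of twist by mean flow. Here it marks the failure of the single-mode description of the pattern amplitude itself, well below $(\lambda/d)^2$. At a distance $\sim(\lambda/d)^2$ from threshold the unscaled growth rate is at least of order $(\lambda/d)^{3/2}/\tau$, which exceeds the relaxation rate of the amplitude by a factor of order $(d/\lambda)^{1/2}$.

## VI. Conclusion

Mean flow selects the wave vector of dielectric rolls in a thick layer to a relative accuracy $O(\lambda^2/d^2)$. The cause is that the flow driven by an amplitude modulation changes sign with the direction of the modulation, so a mismatch of either sign can be amplified. Near threshold this bound is attained, and Eq. (17) decides stability against all 3D perturbations. A measurement of the stable wavenumbers as a function of voltage would test the predicted saturation of the band.

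The results concern linear stability within Eqs. (1). Higher-order terms omitted from these equations shift the critical wavenumber by a relative amount $O(\lambda^2/d^2)$ [2]. In a comparison with experiment, Eq. (20) should therefore be referred to the actual critical wavenumber of the cell. Stability inside the band has been established only for small $a_0$, and oblique and abnormal rolls outside the range (4) have not been treated.

## Appendix: Damping of the soft modes

Define
$$\eta_a=\frac{\alpha_2^2}{\eta_1}+\frac{\alpha_3^2}{\eta_2},\qquad\eta_b=\eta_a+\frac{\gamma_1(k_{11}-k_{22})^2}{4k_{11}k_{22}},\qquad\mu_*=\frac{|1-\sigma_a\epsilon_\perp/(\sigma_\perp\epsilon_a)|}{1+\omega^2\tau_0\min(\tau_0,\epsilon_\parallel/\sigma_\parallel)}.$$
The damping condition is
$$\eta_a<\gamma_1,\qquad\mu_*^2\eta_b<\eta_1.\tag{A1}$$

For MBBA [12], $\gamma_1=109.3$, $\eta_1=135.5$, $\eta_2=24.0$, $\eta_3=41.3$, $\eta_a=90.0$, and $\eta_b=95.9$, all in mPa s. With $\epsilon_\parallel/\epsilon_\perp=4.72/5.25$ and $\sigma_\parallel/\sigma_\perp=1.5$, one has $\mu_*=0.15$ at $\omega\tau_0=8$. So (A1) holds at this and all higher frequencies.

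Use the variables of Section IV E, in which $\delta$ disappears from the linearized Eqs. (1b–f). Gradients include the horizontal factors $ik$. We show that, for all $k$ and all $\mathrm{Re}\,\sigma\ge0$,
$$\|\nabla\vec v\|+\|\nabla\Phi_1\|+\|\sigma\varphi_1\|+\|\nabla^2\varphi_1\|\le C\Sigma,\qquad\Sigma=\|n_1\|+\|j_1\|.\tag{A2}$$

Expand Eq. (1c) in the sine modes of the layer. For each mode let $\hat\sigma$ and $\hat\epsilon$ be the conductivity and permittivity along its 3D wave vector. Apart from the sources $n_1$ and $j_1$, the two real equations are
$$\sigma_\perp\nabla^2\Phi_{r1}-\omega\hat\epsilon\nabla^2\Phi_{i1}=(\sigma_a/\epsilon_a)\partial_xB,\qquad\omega\epsilon_\perp\nabla^2\Phi_{r1}+\hat\sigma\nabla^2\Phi_{i1}=\omega\partial_xB.$$
Their determinant is uniformly positive, so $\|\nabla\Phi_1\|\le C(\|B\|+\Sigma)$. The force $F=\partial_xB-\epsilon_\perp\nabla^2\Phi_{r1}$ in Eq. (1f) is
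$$F=\frac{\sigma_\perp/\epsilon_\perp-\sigma_a/\epsilon_a}{\sigma_\perp/\epsilon_\perp+\omega^2\hat\epsilon/\hat\sigma}\,\partial_xB$$
plus source terms. The multiplier has modulus at most $\mu_*$. Hence
$$|\langle v_z^*F\rangle|\le\mu_*\|\partial_xv_z\|\,\|B\|+C\Sigma\|\nabla\vec v\|.$$

Put $\chi=\alpha_3\partial_yv_x+\alpha_2\partial_xv_y$ and $\psi=\gamma_1\sigma\varphi_1+\chi$. Equation (5c) reads $\psi=-H_\varphi\varphi_1+\Gamma j_{y1}/2$. Test it with $\sigma\varphi_1$, test Eqs. (1d–f) with $\vec v$, and add the real parts. The pressure drops out, and the elastic term has a favorable sign. One obtains
$$\mathcal D:=\mathcal V+\frac{\|\psi\|^2-\|\chi\|^2}{\gamma_1}\le|\langle v_z^*F\rangle|+C\Sigma(\|\nabla\vec v\|+\|\psi\|),$$
where
$$\mathcal V=\eta_0\|\partial_xv_x\|^2+\eta_2\|\nabla_\perp v_x\|^2+\sum_{\alpha=y,z}\big(\eta_1\|\partial_xv_\alpha\|^2+\eta_3\|\nabla_\perp v_\alpha\|^2\big).$$

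By the Cauchy–Schwarz inequality, $\|\chi\|^2\le\eta_a(\eta_2\|\partial_yv_x\|^2+\eta_1\|\partial_xv_y\|^2)$. The first part of (A1) therefore implies
$$\mathcal D\ge c(\|\nabla\vec v\|^2+\|\psi\|^2),\qquad\mathcal D\ge\eta_2\|\partial_zv_x\|^2+\eta_1\|\partial_xv_z\|^2+\|\psi\|^2/\gamma_1.$$
The sine expansion gives $2\sqrt{k_{11}k_{22}}\,\|\partial_y\partial_z\varphi_1\|\le\|H_\varphi\varphi_1\|$, and so $\|B\|\le\sqrt{\eta_b\mathcal D}+C\Sigma$. Altogether,
$$\mathcal D\le\mu_*\sqrt{\eta_b/\eta_1}\;\mathcal D+C\Sigma\sqrt{\mathcal D}.$$
The second part of (A1) now gives $\mathcal D\le C\Sigma^2$. This bounds $\nabla\vec v$ and $\psi$, hence $\sigma\varphi_1$, $H_\varphi\varphi_1$, $B$, and $\nabla\Phi_1$, and proves (A2).

## References

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] A. G. Rossberg, *Three-dimensional pattern formation, multiple homogeneous soft modes, and nonlinear dielectric electroconvection*, arXiv:nlin/0001065.

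[3] A. G. Rossberg, *A twist localizes three-dimensional patterns*, arXiv:nlin/0004014.

[4] S. Komineas, H. Zhao, and L. Kramer, *Modulated structures in electroconvection in nematic liquid crystals*, arXiv:nlin/0212028.

[5] M. Kaiser and W. Pesch, Phys. Rev. E **48**, 4510 (1993).

[6] E. Plaut and W. Pesch, Phys. Rev. E **59**, 1747 (1999).

[7] A. Krekhov, B. Dressel, W. Pesch, V. Delev, and E. Batyrshin, Phys. Rev. E **92**, 062510 (2015).

[8] A. Zippelius and E. D. Siggia, Phys. Fluids **26**, 2905 (1983); F. H. Busse and E. W. Bolton, J. Fluid Mech. **146**, 115 (1984); A. J. Bernoff, Eur. J. Appl. Math. **5**, 267 (1994).

[9] T. C. Adhyapak, S. Ramaswamy, and J. Toner, Phys. Rev. Lett. **110**, 118102 (2013).

[10] M. C. Cross and A. C. Newell, Physica D **10**, 299 (1984).

[11] I. C. Gohberg and E. I. Sigal, Math. USSR Sb. **13**, 603 (1971).

[12] E. Bodenschatz, W. Zimmermann, and L. Kramer, J. Phys. (France) **49**, 1875 (1988), parameter set MBBA I.
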